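\documentclass[10pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\dd}{\bm{\delta}}
\newcommand{\np}{\bm{\xi}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Cut}{\overline{\Sigma}}

\swapnumbers
\allowdisplaybreaks

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\title{The sharp size of the singular set of a distance function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the cut locus of a $\Cl^2$ hypersurface of $\R^n$ is a Lipschitz image of the graph of its truncated focal distance. It therefore has finite $(n-1)$-dimensional measure as soon as the largest principal curvature has bounded variation. We also determine its largest possible Hausdorff dimension when the curvature lies in a H\"older or fractional Sobolev class; for $\Cl^{2,\alpha}$ hypersurfaces it is $n-2\alpha/(1+\alpha)$. The upper bounds hold in Finsler manifolds and are attained by convex bodies.
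\end{abstract}

\section{Introduction}

Let $\Omega\subseteq\R^n$, $n\geq2$, be a bounded open set with boundary $K$, and let $\Sigma$ be the set of points of $\Omega$ at which the distance function $\dd_K$ is not differentiable. Countably many Lipschitz hypersurfaces always suffice to cover $\Sigma$ (see \cite{Zaj}). Its closure $\Cut$, the \emph{cut locus}, is what must be removed for $\dd_K$ to solve the Eikonal equation classically, and its size depends strongly on the regularity of $K$. If $K$ is of class $\Cl^{1,1}$ then $\Cut$ can have positive Lebesgue measure (Mantegazza and Mennucci \cite{MM}) and even interior points (Santilli \cite{San}; see also \cite{Miu} for a description of $\Cut$ in low regularity). At the other end, $\Ha^{n-1}(\Cut)<\infty$ by the theorem of Itoh and Tanaka \cite{IT} for smooth Riemannian data, and by that of Li and Nirenberg \cite{LN} for $\Cl^{2,1}$ boundaries in Finsler manifolds (see also \cite{CR}). These proofs show that the distance from $K$ to $\Cut$ along normal rays is a Lipschitz function, which is false for $\Cl^{2,\alpha}$ boundaries with $\alpha<1$ by \cite[Appendix A]{LN}. Between the two ends, the best results we know are those of Crasta and Malusa \cite{CM}: $\Cut$ is a Lebesgue null set if $K$ is of class $\Cl^2$, and $\dim_{\Ha}\Cut\leq n-\alpha$ if $K$ is of class $\Cl^{2,\alpha}$.

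The purpose of this paper is to find the true size of the cut locus in this intermediate range. We do not estimate the distance to the cut locus. Instead we compare $\Cut$, which depends on the global shape of $K$, with the focal distance, which depends only on its curvature. We prove the following statements.
\begin{enumerate}
\item If $K$ is of class $\Cl^2$, then $\Cut$ is the image under a Lipschitz map of the graph of the truncated focal distance (see \ref{structure}, and \ref{structure Finsler} for Finsler manifolds).
\item If moreover the largest principal curvature has bounded variation, then $\Cut$ is rectifiable and $\Ha^{n-1}(\Cut)<\infty$, with an explicit bound (see \ref{BV}). The finiteness theorem of Itoh--Tanaka and Li--Nirenberg holds for all $\Cl^2$ boundaries whose curvature has bounded variation (see \ref{BV Finsler}).
\item If $K$ is of class $\Cl^{2,\alpha}$, $0\leq\alpha<1$, then the Hausdorff and Minkowski dimensions of $\Cut$ are at most
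\[ n-\frac{2\alpha}{1+\alpha}, \]
and equality holds for some convex body (see \ref{modulus} and \ref{sharp}).
\item If $K$ is of class $\Cl^2$ with curvature in $W^{s,p}$, where $0<s<1$ and $1\leq p<\infty$, then
\[ \dim_{\Ha}\Cut\leq n-\min\Big\{sp,\frac{2s}{1+s}\Big\}, \]
and equality holds for some convex body (see \ref{Sobolev} and \ref{sharp}). In particular the full derivative of the curvature in the second statement cannot be replaced by a fractional one.
\item If $K$ is of class $\Cl^{1,1}$ with curvature in $W^{1,p}$, $p\geq1$, then $\Ha^{n-1}(\Sigma)<\infty$ (see \ref{C11}). For $n\geq3$ the closure $\Cut$ can nevertheless have interior points if $p\leq n-1$, while it has finite $\Ha^{n-1}$ measure if $p>n-1$ (see \ref{dense}).
\end{enumerate}

The Lipschitz map in the first statement is Minty's resolvent \cite{Min}, a standard tool in the study of singular sets of convex functions (see \cite{AA}); related maps are used in \cite{CC} to propagate singularities. The new observation is that each of its nontrivial fibres must cross the focal graph. For the focal points alone, the Hausdorff bound in the third statement is an estimate of Sard type, and its exponent is the one obtained by formally putting $k=2+\alpha$ in the estimates of \cite{CMS} for $\Cl^k$ data. Our examples use a digit construction like that of the self-affine carpets of \cite{McM}. An earlier planar domain whose set of centres of maximal discs has dimension two is due to Bishop and Hakobyan \cite{BH}.

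\section{The cut locus as a Lipschitz image}

In this section we work in Euclidean space, where the comparison between the cut locus and the focal distance is an identity (see \ref{structure}). We then deduce the bounds on $\Ha^{n-1}$ measure.

We write $\U(x,r)$ for open balls and $\sim$ for the difference of sets. For a closed set $A\subseteq\R^n$ we denote by $\np_A(x)$ the set of points of $A$ nearest to $x$, and by $\Sigma(A)$ the set of points outside $A$ at which $\dd_A$ is not differentiable. The latter are exactly the points $x$ for which $\np_A(x)$ is not a singleton. Constants $C,c>0$ may change from line to line.

\begin{Definition}
Suppose $\Omega\subseteq\R^n$ is a bounded open set of class $\Cl^2$, $K=\partial\Omega$ and $\Sigma=\Sigma(K)\cap\Omega$. Let $\nu$ be the inner unit normal, let $\kappa_1,\dots,\kappa_{n-1}$ be the principal curvatures (positive for a ball) and let $\kappa$ be the largest of them. The \emph{focal distance} is $\rho=1/\kappa$ where $\kappa>0$, and $\rho=\infty$ elsewhere. We denote by $r>0$ the reach of $K$ (see \cite{Fed59}), and we set
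\[ R=\max_{\overline\Omega}\dd_K\geq r,\qquad \sigma=\min\{\rho,R\}=\frac1{\max\{\kappa,1/R\}}. \]
\end{Definition}

\begin{Remark}\label{elementary}
We recall three elementary facts. Let $x\in\Omega$ and $a\in\np_K(x)$.
\begin{enumerate}
\item We have $x=a+\dd_K(x)\nu(a)$ and $\dd_K(x)\leq\sigma(a)$.
\item If $\np_K(x)=\{a\}$ and $\dd_K(x)<\rho(a)$, then $x\notin\Cut$. This follows from the inverse function theorem applied to $(b,t)\mapsto b+t\nu(b)$.
\item If $x\notin\Cut$, then $\dd_K(x)<\sigma(a)$. Indeed $\nabla\dd_K$ is continuous near $x$, and $\dd_K$ grows at unit rate along an integral curve of it issuing from $x$. This curve therefore prolongs the segment $[a,x]$ through points which still have $a$ as a nearest point, and (1) applies to them.
\end{enumerate}
\end{Remark}

\begin{Theorem}\label{structure}
Suppose $\Omega\subseteq\R^n$ is a bounded open set of class $\Cl^2$, $0<\lambda<r/R$ and
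\[ \Gamma=\{a+\lambda\sigma(a)\nu(a):a\in K\}. \]

Then there is a map $P:\R^n\to\R^n$ with Lipschitz constant at most $1/\lambda$ such that $P(\Gamma)=\Cut$.
\end{Theorem}

\begin{proof}
Let $A=\R^n\sim\Omega$. The function $f(x)=\max_{a\in A}(x\cdot a-|a|^2/2)$ is convex, with subdifferential $\partial f(x)=\conv\np_A(x)$. Let $P(w)$ be the unique minimum point of $\lambda|x|^2/2+(1-\lambda)f(x)-w\cdot x$. Then
\begin{equation}\label{fibre}
P(w)=x\quad\text{if and only if}\quad w\in\lambda x+(1-\lambda)\conv\np_A(x).
\end{equation}
Since $\partial f$ is monotone, $(w-w')\cdot(P(w)-P(w'))\geq\lambda|P(w)-P(w')|^2$. This gives the Lipschitz bound.

Because $\lambda R<r$, the map $(a,t)\mapsto a+\lambda t\nu(a)$ is a $\Cl^1$ embedding of $K\times[0,R]$. Hence
\[ D=\{a+\lambda t\nu(a):a\in K,\ 0<t<\sigma(a)\} \]
is open with boundary $K\cup\Gamma$, and $\Phi(a+\lambda t\nu(a))=a+t\nu(a)$ defines a $\Cl^1$ map on $D$. The normal and the principal directions at $a$ are eigenvectors of its differential, with eigenvalues $1/\lambda$ and $(1-t\kappa_i)/(1-\lambda t\kappa_i)$. So $\mathrm D\Phi$ is symmetric and positive definite on $D$.

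Let $x\in\Cut$; note that $x\in\Omega$ since $r>0$. If $\dd_K(x)=\sigma(a)$ for some $a\in\np_K(x)$, then $\lambda x+(1-\lambda)a$ lies in $\Gamma$ and is mapped to $x$. Otherwise, by \ref{elementary}, there are two distinct points $a_0,a_1\in\np_K(x)$, and the points $w_i=\lambda x+(1-\lambda)a_i$ lie in $D$ and satisfy $\Phi(w_i)=x$. The segment $[w_0,w_1]$ is contained in $\U(x,\dd_K(x))\subseteq\Omega$, and $P$ equals $x$ on it by \eqref{fibre}. If the segment did not meet $\Gamma$, it would be contained in $D$, and integration of $\mathrm D\Phi$ along it would give
\[ 0=(\Phi(w_1)-\Phi(w_0))\cdot(w_1-w_0)>0. \]
Therefore $x\in P(\Gamma)$.

Conversely, let $w=a+\lambda\sigma(a)\nu(a)$ and $x=P(w)$. Then $x\in\Omega$, since $x\in A$ would give $w=x$ by \eqref{fibre}. If $x\notin\Cut$, then $\np_K(x)=\{b\}$ for some $b$, and $w=b+\lambda\dd_K(x)\nu(b)$. Hence $b=a$ and $\dd_K(x)=\sigma(a)$, which contradicts \ref{elementary}(3).
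\end{proof}

\begin{Remark}\label{graph}
The graph of a continuous function $f$ of bounded variation on an open set $O\subseteq\R^{n-1}$ is countably $(\Ha^{n-1},n-1)$ rectifiable, and its $\Ha^{n-1}$ measure is at most $\mathcal L^{n-1}(O)+|\mathrm Df|(O)$; see \cite[4.5.9]{Fed69}. By means of almost isometric charts, the same holds for functions on $K$.
\end{Remark}

\begin{Corollary}\label{BV}
Suppose $\Omega\subseteq\R^n$ is a bounded open set of class $\Cl^2$ and $\sigma$ has bounded variation on $K$. This is the case if $\kappa$ has bounded variation.

Then $\Cut$ is $(\Ha^{n-1},n-1)$ rectifiable and
\[ \Ha^{n-1}(\Cut)\leq(2R/r)^{n-1}\big(\Ha^{n-1}(K)+|\mathrm D\sigma|(K)\big). \]
\end{Corollary}

\begin{proof}
The set $\Gamma$ is the image of the graph of $\lambda\sigma$ under $(a,t)\mapsto a+t\nu(a)$. The differential of this map has norm at most $2$ for $0\leq t\leq r$, because $|\kappa_i|\leq1/r$. Apply \ref{graph} and \ref{structure}, and let $\lambda$ tend to $r/R\leq1$.
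\end{proof}

For $\Sigma$ itself the continuity of the curvature is not needed. This is a consequence of the following semicontinuity property.

\begin{Lemma}\label{lsc}
Suppose $A$ and $A_k$ are non-empty closed subsets of $\R^n$ and $\dd_{A_k}\to\dd_A$ locally uniformly.

Then $\Ha^{n-1}(\Sigma(A))\leq\liminf_k\Ha^{n-1}(\Sigma(A_k))$.
\end{Lemma}

\begin{proof}
By \cite{Zaj}, the set $\Sigma(A)$ has $\sigma$-finite $\Ha^{n-1}$ measure, and $\Ha^{n-1}$ almost every $x\in\Sigma(A)$ has exactly two nearest points $a_0,a_1$. Fix such a point $x$ and $0<\epsilon<1$, and let $e=(a_1-a_0)/|a_1-a_0|$. Then $(x-a_0)\cdot e=-(x-a_1)\cdot e>0$. For some $b>0$ and some vector $v$ we have
\[ \dd_A(x+y+te)=\dd_A(x)+v\cdot y-b|t|+o(|y|+|t|)\quad\text{for $y\perp e$.} \]
Let $\eta>0$ be small and then let $k$ be large. For every $y\perp e$ with $|y|\leq(1-\epsilon)\eta$, the maximum of $\dd_{A_k}$ on the segment $\{x+y+te:|t|\leq\epsilon\eta\}$ is attained at a point $z$ which is not an endpoint. If $\dd_{A_k}$ were differentiable at $z$, the nearest point $a\in A_k$ to $z$ would satisfy $(z-a)\cdot e=0$. This is impossible, since $z$ is close to $x$ and $a$ is close to $a_0$ or $a_1$. So $z\in\Sigma(A_k)$. Projecting along $e$ we obtain, for all small $\eta$,
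\[ \liminf_k\Ha^{n-1}(\Sigma(A_k)\cap\U(x,\eta))\geq\omega_{n-1}(1-\epsilon)^{n-1}\eta^{n-1}, \]
where $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$.

Now let $S\subseteq\Sigma(A)$ be a Borel set with $\Ha^{n-1}(S)<\infty$. Its upper density is at most $1$ almost everywhere. By the Vitali--Besicovitch theorem we can cover almost all of $S$ by disjoint closed balls $B_i$, of radii $\eta_i$, for which the last inequality holds and $\Ha^{n-1}(S\cap B_i)\leq(1+\epsilon)\omega_{n-1}\eta_i^{n-1}$. We sum over $i$, let $\epsilon\to0$, and take the supremum over $S$.
\end{proof}

\begin{Definition}
We say that the \emph{curvature} of a hypersurface belongs to a function space, such as $BV$ or $W^{s,p}$, if the hypersurface is locally the graph of a function whose second derivatives belong locally to that space.
\end{Definition}

\begin{Corollary}\label{C11}
If $\Omega\subseteq\R^n$ is a bounded open set of class $\Cl^{1,1}$ and the curvature of $K$ belongs to $BV$, then $\Ha^{n-1}(\Sigma)<\infty$.
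\end{Corollary}

\begin{proof}
Cover $K$ by finitely many boxes in which, in suitably rotated coordinates, $\Omega=\{x_n>g_i(x')\}$. Let $\{\chi_i\}$ be a subordinate smooth partition of unity near $K$, let $g_{i,k}$ be mollifications of $g_i$, and put $f_k=\sum_i\chi_i\,(x_n-g_{i,k}(x'))$, each term being written in its own coordinates. The functions $f_k$ are bounded in $\Cl^2$. They converge in $\Cl^1$ to a function which vanishes on $K$ and whose gradient there is a positive multiple of $\nu$. So their zero sets in a thin neighbourhood of $K$ are smooth hypersurfaces $K_k=\partial\Omega_k$ which converge to $K$ in $\Cl^1$ and have reach bounded from below.

Moreover $|\mathrm D^3f_k|\leq C(1+\sum_i|\mathrm D^3g_{i,k}|)$, where the $i$-th term occurs only on the support of $\chi_i$. There $K_k$ is a graph over $x'$ with bounded slope. Hence $\int_{K_k}|\mathrm D^3f_k|\,d\Ha^{n-1}$ is bounded, and so is the total variation of the largest principal curvature of $K_k$. We conclude by \ref{BV} and by \ref{lsc} applied to $A_k=\R^n\sim\Omega_k$.
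\end{proof}

\section{Finsler metrics and Hamilton--Jacobi equations}

In this section we extend the comparison to the setting of \cite{LN}. The convex function used in \ref{structure} is no longer available globally, and we replace it by local semiconcavity.

Let $M$ be an $n$-dimensional manifold with a smooth, strongly convex, forward and backward complete Finsler metric, not necessarily reversible. Let $H$ be half the square of the dual norm on $T^*M$. Let $\Omega\subseteq M$ be a relatively compact open set of class $\Cl^2$ with boundary $K\neq\varnothing$, and let $u$ be the distance from $K$. Thus $u$ is the viscosity solution of $2H(x,\mathrm Du)=1$ in $\Omega$ with $u=0$ on $K$. We denote by $\Sigma$ the set of points of $\Omega$ at which $u$ is not differentiable. Measures and Lipschitz constants refer to an auxiliary Riemannian metric.

\begin{Definition}
For $a\in K$ let $t\mapsto E(a,t)=(X(a,t),\Pi(a,t))\in T^*M$ be the orbit of the Hamiltonian flow of $H$ which starts from the inner unit conormal at $a$. Define
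\begin{gather*}
\rho(a)=\inf\{t>0:\text{$\mathrm DX(a,t)$ is singular}\},\qquad\tau(a)=\sup\{t:u(X(a,t))=t\},\\
K_0=\{a\in K:\tau(a)=\rho(a)\}.
\end{gather*}
\end{Definition}

\begin{Remark}\label{standard}
We use the following standard facts of the theory of characteristics (see \cite{CS,MM,LN,CR}, and \cite{CM} for a treatment with $\Cl^2$ boundaries in normed spaces). They require only two continuous derivatives of $K$.
\begin{enumerate}
\item The map $E$ is a $\Cl^1$ Lagrangian immersion of $K\times\R$, and $\Pi\cdot\mathrm DX=dt$.
\item The function $u$ is locally semiconcave in $\Omega$, with linear modulus. The shortest paths from $K$ to $x\in\Omega$ correspond to the points $a$ with $X(a,u(x))=x$. For each of them $\Pi(a,u(x))$ belongs to the superdifferential $\mathrm D^+u(x)$, and $x\in\Sigma$ if and only if there are at least two.
\item We have $\inf\tau>0$ and $\tau\leq\rho$, and $X(a,t)\notin\Sigma$ for $0<t<\tau(a)$.
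\item If $0<t\leq\tau(a)$, $t<\rho(a)$ and $X(a,t)\notin\Sigma$, then $u$ is of class $\Cl^2$ near $X(a,t)$ and $\Pi=\mathrm Du\circ X$ near $(a,t)$. This follows from (2) and the inverse function theorem.
\end{enumerate}
In particular $\Cut$ is a compact subset of $\Omega$, and every point of $\Cut\sim\Sigma$ has the form $X(a,\rho(a))$ with $a\in K_0$. The set $K_0$ is compact, since $\tau$ is upper and $\rho$ is lower semicontinuous.
\end{Remark}

Fix a coordinate ball $B$ compactly contained in $\Omega$, and $\lambda>0$ such that $\mathrm D^2u\leq(2\lambda)^{-1}I$ on $B$ in the sense of distributions. On $X^{-1}(B)$ we define
\[ w=X-\lambda\Pi\in\R^n. \]
Where $K$ is written as the graph of a function $g$, we denote by $j(a)$ the $2$-jet $(y,g(y),\mathrm Dg(y),\mathrm D^2g(y))$ of $g$ at the point $a=(y,g(y))$.

\begin{Lemma}\label{chart}
Suppose $0<t_0\leq\tau(a_0)$ and $X(a_0,t_0)\in B$.

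Then $w$ is a bi-Lipschitz $\Cl^1$ diffeomorphism of an arbitrarily small neighbourhood $V$ of $(a_0,t_0)$ onto a ball $W$. The matrix $S=\mathrm DX\,(\mathrm Dw)^{-1}$ is symmetric on $V$ and is a smooth function of $(j(a),t)$. Its least eigenvalue $\mu$ has the following properties.
\begin{enumerate}
\item If $t_0<\rho(a_0)$, then $\mu>0$ on $V$.
\item If $t_0=\rho(a_0)$, then $\mu(a,t)$ has the sign of $\rho(a)-t$ on $V$, and
\[ |\rho(a)-t|\leq C|\mu(a,t)|\quad\text{on $V$},\qquad|\rho(a)-\rho(b)|\leq C|j(a)-j(b)|\quad\text{for $a,b$ near $a_0$.} \]
\end{enumerate}
\end{Lemma}

\begin{proof}
At $(a_0,t)$, with $t$ slightly smaller than $t_0$, we have $\mathrm Dw=(I-\lambda\mathrm D^2u)\mathrm DX$ by \ref{standard}. Hence
\[ \mathrm Dw(\zeta)\cdot\mathrm DX(\zeta)\geq\tfrac12|\mathrm DX(\zeta)|^2\quad\text{for all $\zeta$.} \]
By continuity this also holds at $(a_0,t_0)$. There $\mathrm Dw(\zeta)=0$ implies $\mathrm DX(\zeta)=\mathrm D\Pi(\zeta)=0$, hence $\zeta=0$. So $w$ is a local diffeomorphism and $S(a_0,t_0)\geq0$. The symmetry of $S$ expresses that $E$ is Lagrangian. Since the flow is smooth, $\mathrm DE$ and $S$ are smooth functions of $(j(a),t)$. Statement (1) follows because $S(a_0,t_0)$ is invertible in that case.

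Suppose $t_0=\rho(a_0)$. For fixed $\zeta$ let $\xi(t)=\mathrm DX(\zeta)$, $\eta(t)=\mathrm D\Pi(\zeta)$ and $z=\xi-\lambda\eta$. Then $\xi=Sz$, and the linearized Hamiltonian system gives $\dot\xi=H_{px}\xi+H_{pp}\eta$. At a time when $Sz=0$ we have $\xi=0$ and $\eta=-z/\lambda$, so
\[ \partial_tS\,z\cdot z=\dot\xi\cdot z-\dot z\cdot Sz=-\lambda^{-1}H_{pp}z\cdot z. \]
Thus $\partial_tS$ is negative definite on the kernel of $S(a_0,t_0)$. By compactness, $\partial_tS\,z\cdot z\leq-c$ for every unit eigenvector $z$ belonging to $\mu$, at all points of a small box $N\times[t_0-\epsilon,t_0+\epsilon]$. Hence $\mu$, which is Lipschitz in $t$, decreases in $t$ at rate at least $c$ in this box.

After shrinking $N$, we have $\mu(a,t_0-\epsilon)>0>\mu(a,t_0+\epsilon)$ for $a\in N$, and $\mathrm DX$ is invertible on $N\times[0,t_0-\epsilon]$. The unique zero of $\mu(a,\cdot)$ is therefore $\rho(a)$. This proves the statement on the sign and the first inequality. The second follows from the first and from $|\mu(a,t)-\mu(b,t)|\leq C|j(a)-j(b)|$.
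\end{proof}

In case (2) we call $V$ a \emph{focal chart}, and we set
\[ \Phi=X\circ(w|V)^{-1}:W\to\R^n,\qquad Z=w\big(\{(a,t)\in V:t=\rho(a)\}\big). \]
Thus $\mathrm D\Phi=S$ and, regarding $\mu$ as a function on $W$, we have $Z=\{\mu=0\}$.

\begin{Lemma}\label{chords}
Suppose $B'\subseteq B$ is compact and $N$ is a neighbourhood of $K_0$ in $K$.

Then there are a Lipschitz map $P:\R^n\to\R^n$, a bounded subset $Y$ of a finite union of hyperplanes, and finitely many focal charts $V_i\subseteq N\times\R$, with the following property. For every $x\in\Cut\cap B'\sim P(Y)$ there are an index $i$ and a segment $[w_0,w_1]\subseteq W_i$, possibly reduced to a point, such that
\[ \Phi_i(w_0)=x,\qquad P=x\ \text{on $[w_0,w_1]$},\qquad[w_0,w_1]\cap Z_i\neq\varnothing. \]
\end{Lemma}

\begin{proof}
For $x,x'\in B$, $p\in\mathrm D^+u(x)$ and $p'\in\mathrm D^+u(x')$, semiconcavity gives
\[ \big((x-\lambda p)-(x'-\lambda p')\big)\cdot(x-x')\geq\tfrac12|x-x'|^2. \]
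So $x-\lambda p\mapsto x$ is a well defined Lipschitz map on a bounded subset of $\R^n$. Let $P$ be a Lipschitz extension of it to $\R^n$. As $\mathrm D^+u(x)$ is convex, $P$ equals $x$ on the segment between $w(a,u(x))$ and $w(b,u(x))$ whenever $a$ and $b$ give shortest paths to $x$.

The set $L=\{(a,t):X(a,t)\in B',\ t=u(X(a,t))\}$ is compact. The map $E$ is injective on $L$, because $X$ determines $t$, and then $E$ determines $a$. Cover $L$ by finitely many neighbourhoods $V_i$ as in \ref{chart}, taking the focal ones inside $N\times\R$. By the Lebesgue number lemma there is $\epsilon>0$ such that two points of $L$ lie in a common $V_i$ whenever their images under $X$ coincide and their images under $w$ are less than $\epsilon$ apart. Let $Y$ be the part, inside a large ball, of the coordinate hyperplanes of a grid of mesh $\epsilon/\sqrt n$. Every segment of length at least $\epsilon$ in that ball meets $Y$.

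Let $x\in\Cut\cap B'\sim P(Y)$. If $x\notin\Sigma$, then $x=X(a,\rho(a))$ with $(a,\rho(a))\in L$, and we take $w_0=w_1=w(a,\rho(a))$. If $x\in\Sigma$, choose two distinct points of $L$ over $x$ and let $w_0\neq w_1$ be their images under $w$. Since $x\notin P(Y)$, we have $|w_0-w_1|<\epsilon$. So both points lie in one $V_i$, and $[w_0,w_1]\subseteq W_i$. The map $X\circ(w|V_i)^{-1}$ takes the value $x$ at both ends of the segment. Integrating $S(w_1-w_0)\cdot(w_1-w_0)$ along the segment therefore gives zero, and $\mu\leq0$ at one of its points. In particular $V_i$ is a focal chart. Since $\tau\leq\rho$, we have $\mu(w_0)\geq0$. Hence $\mu$ vanishes at some point of the segment.
\end{proof}

\begin{Theorem}\label{structure Finsler}
Suppose $N$ is a neighbourhood of $K_0$ in $K$.

Then $\Cut$ is covered by finitely many Lipschitz images of bounded subsets of $\R^{n-1}$ and of subsets of the graph $\{(a,\rho(a)):a\in N,\ \rho(a)<\infty\}$.
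\end{Theorem}

\begin{proof}
Cover $\Cut$ by finitely many sets $B'$ as in \ref{chords}. For each of them $\Cut\cap B'\subseteq P(Y)\cup\bigcup_iP(Z_i)$, and $Z_i$ is a Lipschitz image of a part of the graph.
\end{proof}

\begin{Corollary}\label{BV Finsler}
Suppose $K$ is of class $\Cl^2$ and its curvature belongs to $BV$ in a neighbourhood of $K_0$.

Then $\Cut$ is $(\Ha^{n-1},n-1)$ rectifiable and $\Ha^{n-1}(\Cut)<\infty$.
\end{Corollary}

\begin{proof}
By \ref{chart}(2), near $K_0$ the function $\rho$ is finite and continuous, and its difference quotients are bounded in $L^1$. So $\rho$ has bounded variation in a neighbourhood of $K_0$. Apply \ref{graph} and \ref{structure Finsler}.
\end{proof}

\section{The dimension of the cut locus}

We keep the setting of the previous section. The graph of a $\Cl^{0,\alpha}$ function has dimension at most $n-\alpha$, so \ref{structure Finsler} already contains the bound of \cite{CM}. The sharp bound is smaller because $\Phi$ degenerates along $Z$.

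\begin{Theorem}\label{modulus}
Suppose the second derivatives of the local graph functions of $K$ have a concave modulus of continuity $\omega$, with $\omega(\delta)\geq\delta$ for small $\delta$.

Then, for all small $\delta>0$, the set of points within distance $\delta\omega(\delta)$ of $\Cut$ has volume at most $C\omega(\delta)^2$. In particular, if $K$ is of class $\Cl^{2,\alpha}$ with $0<\alpha\leq1$, then the $\eta$-neighbourhood of $\Cut$ has volume at most $C\eta^{2\alpha/(1+\alpha)}$, and
\[ \Ha^{n-2\alpha/(1+\alpha)}(\Cut)<\infty. \]
\end{Theorem}

\begin{proof}
Put $\eta=\delta\omega(\delta)$. It suffices to cover each set $\Cut\cap B'$ of \ref{chords} by $C\omega(\delta)^2\eta^{-n}$ balls of radius $\eta$. The set $P(Y)$ requires only $C\eta^{1-n}$ balls, and $\eta\leq\omega(\delta)^2$.

Fix a focal chart and omit its index. By \ref{chart}, $\mathrm D\Phi$ and $\mu$ have modulus of continuity $C\omega$ on $W$, and $\{|\mu|\leq\epsilon\}$ has volume at most $C\epsilon$ for every $\epsilon>0$. Let $\{z_k\}$ be a maximal $\delta$-separated subset of $Z$. The sets $W\cap\U(z_k,\delta/2)$ are disjoint, have volume at least $c\delta^n$, and are contained in $\{|\mu|\leq C\omega(\delta)\}$. So there are at most $C\omega(\delta)\delta^{-n}$ points $z_k$.

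Let $x$ and $[w_0,w_1]$ be as in \ref{chords}. The segment meets $Z$, hence it meets some ball $\U(z_k,2\delta)$. Either $w_0$ lies in this ball, or the segment meets its boundary. Thus
\[ x\in\Phi\big(W\cap\U(z_k,2\delta)\big)\cup P\big(\partial\U(z_k,2\delta)\big). \]
Since $\mathrm D\Phi(z_k)$ is singular, the first set lies within distance $C\eta$ of an $(n-1)$-dimensional disc of radius $C\delta$. The second is a Lipschitz image of a sphere of radius $2\delta$. Both are covered by $C(\delta/\eta)^{n-1}$ balls of radius $\eta$. The total number of balls is at most
\[ C\omega(\delta)\delta^{-n}(\delta/\eta)^{n-1}=C\omega(\delta)^2\eta^{-n}. \]
The last assertions follow by taking $\omega(\delta)=C\delta^\alpha$.
\end{proof}

\begin{Theorem}\label{Sobolev}
Suppose $0<s<1$, $1\leq p<\infty$, and $K$ is of class $\Cl^2$ with curvature in $W^{s,p}$.

Then $\dim_{\Ha}\Cut\leq n-\min\{sp,\,2s/(1+s)\}$.
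\end{Theorem}

\begin{proof}
The singular set of a semiconcave function has dimension at most $n-1$. By \ref{standard} it therefore suffices to estimate the image of the map $f(y)=X(y,\rho(y))$ on a small ball $O\subseteq\R^m$, $m=n-1$, which parametrizes $K$ as the graph of a function $g$ near a point of $K_0$. We may assume that the second inequality of \ref{chart}(2) holds on $O$, and that $A=\mathrm D^2g$ is bounded and belongs to $W^{s,p}$ on a larger ball $O'$. For $0\leq\beta<s$ let $G_\beta$ be the set of those $y\in O$ for which
\begin{equation}\label{pointwise}
\sup_{0<\delta<\delta_0}\delta^{-m-\beta}\int_{\U(y,\delta)}|A-A(y)|<\infty,
\end{equation}
where $\delta_0<1$ is small and fixed. These sets decrease as $\beta$ increases, and $G_0=O$.

We first show that for $\beta>0$ the set $O\sim G_\beta$ is empty or has dimension at most $m-(s-\beta)p$. Consider the finite measure
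\[ \gamma(T)=\int_T\int_{O'}\frac{|A(z)-A(z')|^p}{|z-z'|^{m+sp}}\,dz'\,dz,\qquad T\subseteq O'. \]
The mean oscillation of $A$ on $\U(y,\delta)$ is at most $C(\delta^{sp-m}\gamma(\U(y,\delta)))^{1/p}$. If $\gamma(\U(y,\delta))=O(\delta^{m-(s-\beta)p})$ as $\delta\to0$, this oscillation is $O(\delta^\beta)$. Summing over dyadic radii and using the continuity of $A$, we then get $y\in G_\beta$. The condition on $\gamma$ holds everywhere if $m-(s-\beta)p\leq0$. Otherwise it holds $\Ha^{m-(s-\beta)p}$ almost everywhere, by the density theorem \cite[2.10.19]{Fed69}.

Next we show that
\begin{equation}\label{image}
\dim_{\Ha}f(T)\leq\frac{\dim_{\Ha}T+1+\beta(m-1)}{1+\beta}\quad\text{for $\varnothing\neq T\subseteq G_\beta$.}
\end{equation}
By countable stability we may assume that the supremum in \eqref{pointwise} is bounded on $T$. Let $y,z\in T$ with $|y-z|\leq\delta$, where $\delta$ is small. Averaging over $\U(y,|y-z|)$ gives $|A(y)-A(z)|\leq C\delta^\beta$, whence $|\rho(y)-\rho(z)|\leq C\delta^\beta$. For a $\Cl^1$ function $v$, the quotient $|v(y)-v(z)|/|y-z|$ is at most a constant times the supremum of the averages of $|\mathrm Dv|$ over the balls of radius at most $2|y-z|$ centred at $y$ or $z$ (see \cite{Haj}). Applying this to $v(z)=\mathrm Dg(z)-A(y)z$, we find
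\[ |\mathrm Dg(z)-\mathrm Dg(y)-A(y)(z-y)|\leq C\delta^{1+\beta}. \]
As $X(z,t)$ is a smooth function of $(z,g(z),\mathrm Dg(z),t)$, it follows that
\[ f(z)=X(y,\rho(z))+\partial_yX(y,\rho(y))(z-y)+O(\delta^{1+\beta}). \]
For fixed $y$, the first term lies on a curve of length $C\delta^\beta$. The second lies in a disc of dimension $m-1$ and radius $C\delta$, because $\mathrm DX(y,\rho(y))$ has a non-trivial kernel, and this kernel is contained in $\{dt=0\}$ by \ref{standard}(1). So the image of a subset of $T$ of diameter at most $\delta$ is covered by $C\delta^{-1-\beta(m-1)}$ sets of diameter $\delta^{1+\beta}$. This proves \eqref{image}.

Finally choose $0=\beta_0<\dots<\beta_k<s$, apply \eqref{image} to the sets $G_{\beta_i}\sim G_{\beta_{i+1}}$ and to $G_{\beta_k}$, and let the mesh of this partition of $[0,s]$ tend to zero. We obtain
\[ \dim_{\Ha}f(O)\leq\max_{0\leq\beta\leq s}\frac{m-(s-\beta)p+1+\beta(m-1)}{1+\beta}. \]
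The quotient is monotone in $\beta$. Its values at $0$ and $s$ are $n-sp$ and $n-2s/(1+s)$.
\end{proof}

\section{Convex sets}

In this section we return to $\R^n$ and show that the dimension bounds are attained by convex bodies (see \ref{sharp}). We then show that the continuity of the curvature cannot be omitted from \ref{BV} when $n\geq3$ (see \ref{dense}).

The examples of \ref{sharp} have osculating discs which lie inside the body at all points of a Cantor set. Their radius of curvature is built from the following functions. Integrals over $[x,y]$ are not oriented.

\begin{Lemma}\label{block}
Suppose $0<\beta<D<1$ are rational numbers.

Then there are a function $k\in\Cl^{0,\beta}(\R)$ with compact support in $(0,1)$, a compact set $\Lambda\subseteq(0,1)$ and a probability measure $\mathfrak m$ on $\Lambda$ with the following properties.
\begin{enumerate}
\item $k\in W^{s,p}(\R)$ whenever $0<s<1$, $1\leq p<\infty$ and $(s-\beta)p<1-D$.
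\item $\int_{[0,y]}k\geq0$ and $\int_{[y,1]}k\geq0$ for $0\leq y\leq1$.
\item $k(x)\leq0$ and $\int_{[x,y]}(k-k(x))\geq|x-y|^{1+\beta}$ for $x\in\Lambda$ and $0\leq y\leq1$.
\item $\mathfrak m(T)\leq C\delta^{1+D}$ whenever $T\subseteq\Lambda$, $\diam T\leq\delta$ and $\diam k(T)\leq\delta^{1+\beta}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose powers of two $2\leq b<N<L$ with $b=L^\beta$ and $N=L^D$. For a small $\epsilon>0$, choose disjoint closed intervals $I_1,\dots,I_N\subseteq(\epsilon,1-\epsilon)$ of length $1/L$. Choose digits $d_1,\dots,d_N\in\{0,\dots,b-1\}$ so that each value occurs $N/b$ times. Let $f_0$ be a smooth function with values in $[-1,0]$, supported in $(\epsilon,1-\epsilon)$ and equal to $-d_i/b$ on $I_i$. Let $f_1\geq0$ be a smooth function supported in $(0,\epsilon)\cup(1-\epsilon,1)$, with integral $3bL$ over each of these two intervals.

Let $T_i$ be the increasing affine map of $[0,1]$ onto $I_i$. For a word $\mathbf i=i_1\dots i_j$ put $T_{\mathbf i}=T_{i_1}\circ\dots\circ T_{i_j}$, and call $T_{\mathbf i}([0,1])$ an interval of level $j$. Define
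\[ k=\sum_{j\geq0}k_j,\qquad k_j=b^{-j}\sum_{|\mathbf i|=j}(f_0+f_1)\circ T_{\mathbf i}^{-1}. \]
Let $\Lambda$ be the set of points which lie in an interval of every level, and let $\mathfrak m$ give mass $N^{-j}$ to each interval of level $j$.

We have $|k_j|\leq Cb^{-j}$ and $|k_j'|\leq C(L/b)^j$, and the support of $k_j$ has measure at most $(N/L)^j$. Hence $k\in\Cl^{0,\beta}$. Interpolation between $L^p$ and $W^{1,p}$ gives $\|k_j\|_{W^{s,p}}\leq CL^{j(s-\beta-(1-D)/p)}$, which proves (1). Property (2) holds because $k\geq f_1-2$ everywhere and $k=f_1\geq0$ outside $(\epsilon,1-\epsilon)$.

At the point $x\in\Lambda$ with address $i_1i_2\dots$ we have $k(x)=-\sum_{j\geq1}d_{i_j}b^{-j}\leq0$. Given $y\neq x$ in $[0,1]$, let $I$ be the interval of highest level $j$ which contains both $x$ and $y$. The functions $k_0,\dots,k_{j-1}$ are constant on $I$. The terms coming from $f_0$ in $k_j,k_{j+1},\dots$ have a sum in $[-2b^{-j},0]$. The terms coming from $f_1$ are non-negative and vanish at $x$. Moreover $y$ lies outside the interval $T_{\mathbf i}([0,1])$ of level $j+1$ which contains $x$, so $[x,y]$ contains $T_{\mathbf i}((0,\epsilon))$ or $T_{\mathbf i}((1-\epsilon,1))$. Therefore
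\[ \int_{[x,y]}(k-k(x))\geq3bL\,(bL)^{-j-1}-2(bL)^{-j}=L^{-j(1+\beta)}\geq|x-y|^{1+\beta}. \]
This proves (3).

With respect to $\mathfrak m$ the digits $d_{i_1},d_{i_2},\dots$ are independent and uniformly distributed. So, conditionally on an interval of level $j$, the values of $k$ are uniformly distributed on an interval of length $b^{-j}$. If $L^{-j-1}<\delta\leq L^{-j}$, a set $T$ as in (4) meets at most two intervals of level $j$. Hence $\mathfrak m(T)\leq2N^{-j}b^j\delta^{1+\beta}\leq C\delta^{1+D}$.
\end{proof}

\begin{Theorem}\label{sharp}
Let $n\geq2$.
\begin{enumerate}
\item For every $0\leq\alpha<1$ there is a convex body in $\R^n$ with boundary of class $\Cl^{2,\alpha}$ (of class $\Cl^2$ if $\alpha=0$) such that $\dim_{\Ha}\Cut=n-2\alpha/(1+\alpha)$.
\item For every $0<s<1$ and $1\leq p<\infty$ there is a convex body in $\R^n$ with boundary of class $\Cl^2$ and curvature in $W^{s,p}$ such that $\dim_{\Ha}\Cut=n-\min\{sp,\,2s/(1+s)\}$.
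\end{enumerate}
\end{Theorem}

\begin{proof}
By \ref{modulus} and \ref{Sobolev} we only need lower bounds. We start with $n=2$, and denote the claimed dimension by $d>1$. Choose rational numbers $0<\beta_i<D_i<1$ with $(1+D_i)/(1+\beta_i)\to d$ as follows. In case (1) take $\beta_i\downarrow\alpha$ and $D_i\uparrow1$. In case (2) take $\beta_i\downarrow s$ and $D_i\uparrow1$ if $sp\geq2s/(1+s)$; otherwise take $\beta_i\downarrow0$ and $D_i\uparrow1-sp$. The corresponding functions of \ref{block} belong to $\Cl^{0,\alpha}$ in case (1), and are continuous and belong to $W^{s,p}$ in case (2).

Transfer these functions by affine changes of variable to disjoint subintervals $J_i$ of $J=[\pi/6,\pi/3]$, and let $\Lambda_i\subseteq J_i$ be the transferred Cantor sets. Multiply the functions by positive constants so small that their sum converges in $\Cl^{0,\alpha}$, respectively in $\Cl^0\cap W^{s,p}$. Extend the sum from $[0,\pi/2]$ to an even $\pi$-periodic function $\tilde k$. Fix a smooth even $\pi$-periodic function $\varrho_0$ which equals $1$ on $J$, is greater than $1$ on $[0,\pi/2]\sim J$, and is constant near $0$. We shall take $\|\tilde k\|_\infty$ small in terms of $\varrho_0$. Put $\varrho=\varrho_0+\tilde k>0$.

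The $\pi$-periodic solution $h$ of $h''+h=\varrho$ is the support function of a convex body $Q$ which is symmetric about both axes. Its radius of curvature at the point with outer normal $e(\theta)=(\cos\theta,\sin\theta)$ is $\varrho(\theta)$, so $\partial Q$ has the required regularity. The centre of curvature is $z(\theta)=h'(\theta)e'(\theta)-h''(\theta)e(\theta)$. The function
\[ q_\theta(\varphi)=h(\varphi)-z(\theta)\cdot e(\varphi)-\varrho(\theta) \]
satisfies $q_\theta''+q_\theta=\varrho-\varrho(\theta)$ and $q_\theta(\theta)=q_\theta'(\theta)=0$. Hence, with $G(\psi)=\int_{[\theta,\psi]}(\varrho-\varrho(\theta))$,
\begin{equation}\label{q}
q_\theta(\varphi)=\int_{[\theta,\varphi]}\sin|\varphi-\psi|\,(\varrho(\psi)-\varrho(\theta))\,d\psi=\int_{[\theta,\varphi]}\cos(\varphi-\psi)\,G(\psi)\,d\psi.
\end{equation}

Let $\theta\in\Lambda_i$. We claim that $q_\theta\geq0$. By \ref{block}(3) we have $\varrho(\theta)\leq1$, and $G(\psi)\geq c_i|\psi-\theta|^{1+\beta_i}$ on $J_i$ for some $c_i>0$. Outside $J_i$ we have $\varrho-\varrho(\theta)\geq\tilde k$. By \ref{block}(2), each of the other transferred or reflected functions contributes a non-negative amount to $G$. So $G\geq0$ everywhere, and the second integral in \eqref{q} shows that $q_\theta(\varphi)\geq0$ for $|\varphi-\theta|\leq\pi/2$. For $\pi/2\leq|\varphi-\theta|\leq\pi$ the first integral gives
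\[ q_\theta(\varphi)\geq\int_{[\theta,\varphi]}\sin|\varphi-\psi|\,(\varrho_0(\psi)-1)\,d\psi-2\|\tilde k\|_\infty. \]
The last integral has a positive lower bound depending only on $\varrho_0$. This proves the claim if $\|\tilde k\|_\infty$ is small.

The claim says that the osculating disc at $\theta$ is contained in $Q$. Thus $\dd_{\partial Q}(z(\theta))=\varrho(\theta)$, and $z(\theta)\in\Cut$ by \ref{elementary}(3). Now let $\theta,\varphi\in\Lambda_i$. Since $\dd_{\partial Q}$ is $1$-Lipschitz,
\[ |\varrho(\theta)-\varrho(\varphi)|\leq|z(\theta)-z(\varphi)|. \]
By the definition of $q_\theta$ and by \eqref{q},
\[ (z(\varphi)-z(\theta))\cdot(e(\varphi)-e(\theta))=q_\theta(\varphi)+q_\varphi(\theta)\geq c_i'|\theta-\varphi|^{2+\beta_i}, \]
so $c_i'|\theta-\varphi|^{1+\beta_i}\leq|z(\theta)-z(\varphi)|$. By these two inequalities and \ref{block}(4), the image under $z$ of the measure on $\Lambda_i$ gives mass at most $C_i\eta^{(1+D_i)/(1+\beta_i)}$ to every set of diameter $\eta$. The mass distribution principle yields $\dim_{\Ha}\Cut\geq(1+D_i)/(1+\beta_i)$ for every $i$. This settles the case $n=2$.

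For $n\geq3$ take $Q'=\{(x_1,x')\in\R\times\R^{n-1}:(x_1,|x'|)\in Q\}$. Its boundary is spherical near the axis, because $\varrho$ is constant near $0$ and $\pi$. Elsewhere it has the regularity of $\partial Q$. Since $\dd_{\partial Q'}(x_1,x')=\dd_{\partial Q}(x_1,|x'|)$, the cut locus of $Q'$ contains the set obtained by rotating the part of the planar cut locus which lies in the open upper half-plane. That part has dimension $d$, by symmetry and because $d>1$. The rotated set is locally bi-Lipschitz equivalent to its product with $\R^{n-2}$, so it has dimension at least $d+n-2$.
\end{proof}

\begin{Theorem}\label{dense}
Let $n\geq3$. There is a convex body in $\R^n$ with boundary of class $\Cl^{1,1}$ and curvature in $W^{1,n-1}$ such that $\Ha^{n-1}(\Sigma)<\infty$ and $\Cut$ has interior points.

On the other hand, $\Ha^{n-1}(\Cut)<\infty$ for every bounded open set of class $\Cl^{1,1}$ whose boundary has curvature in $W^{1,p}$ for some $p>n-1$.
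\end{Theorem}

\begin{proof}
The second statement follows from Morrey's embedding and \ref{BV}. For the first we use a category argument, as in \cite{San}, but in a stronger topology.

For a function $h$ on $\mathbf S^{n-1}$ let $\mathcal R(h)=\nabla^2h+hI$. If $h$ is a support function, the eigenvalues of $\mathcal R(h)$ are the principal radii of curvature (see \cite[2.5]{Sch}). Let $\mathcal X$ be the closure in $W^{3,n-1}(\mathbf S^{n-1})$ of the set of smooth $h$ with $I<\mathcal R(h)<3I$. Let $\mathcal X_0$ be the non-empty open subset of $\mathcal X$ on which $\min h>2$; it is a Baire space. Each $h\in\mathcal X_0$ satisfies $I\leq\mathcal R(h)\leq3I$ almost everywhere, and is the support function of a convex body $Q_h$ with $\Cl^{1,1}$ boundary and bi-Lipschitz Gauss map. The shape operator of $\partial Q_h$ is the composition of $\mathcal R(h)^{-1}$ with the Gauss map. So the curvature belongs to $W^{1,n-1}$, and $\Ha^{n-1}(\Sigma)<\infty$ by \ref{C11}.

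For a non-empty open set $O\subseteq\mathbf S^{n-1}$, let $\mathcal N_O$ be the set of those $h\in\mathcal X_0$ for which every boundary point of $Q_h$ with outer normal in $O$ lies on a ball of radius $2$ contained in $Q_h$. This set is closed in $\mathcal X_0$, since convergence in $W^{3,n-1}$ implies convergence in $\Cl^1$.

We check that $\mathcal N_O$ is nowhere dense. Take a smooth $h\in\mathcal X_0$ with $I<\mathcal R(h)<3I$, a point $\theta\in O$, and normal coordinates $y$ centred at $\theta$. Put $A=\frac32I-\mathcal R(h)(\theta)$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and define
\[ h_\epsilon=h+\tfrac12(Ay\cdot y)\,\chi_\epsilon(y),\qquad\chi_\epsilon(y)=\chi\big(\log|y|/\log\epsilon\big). \]
The derivatives of $\chi_\epsilon$ of order $l=1,2,3$ are supported in $\{\epsilon^2\leq|y|\leq\epsilon\}$ and bounded by $C|y|^{-l}/|\log\epsilon|$. Hence
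\[ \|h_\epsilon-h\|^{n-1}_{W^{3,n-1}}\leq C\big(\epsilon^{n-1}+|\log\epsilon|^{2-n}\big)\to0, \]
and on $\{|y|\leq\epsilon\}$ we have, uniformly,
\[ \mathcal R(h_\epsilon)=(1-\chi_\epsilon)\mathcal R(h)(\theta)+\tfrac32\chi_\epsilon I+o(1). \]
So $h_\epsilon\in\mathcal X_0$ for small $\epsilon$. Since $\mathcal R(h_\epsilon)(\theta)=\frac32I$, we have $h_\epsilon\notin\mathcal N_O$.

Choose $h\in\mathcal X_0$ outside $\mathcal N_O$ for all $O$ in a countable base, and let $K=\partial Q_h$. Suppose $x$ is an interior point of $Q_h$ and $x\notin\Cut$. The proof of \cite[Theorem 2.8]{San} shows, by invariance of domain, that there is a non-empty open subset of $K$ each of whose points lies on a ball of radius $\dd_K(x)$ contained in $Q_h$. By the choice of $h$, this forces $\dd_K(x)<2$. Therefore $\Cut$ contains the open set $\{x\in Q_h:\dd_K(x)>2\}$, which contains the origin because $\min h>2$.
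\end{proof}

\end{document}
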